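\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{On the differential independence of Maass forms on hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holomorphic modular forms are tied together by many nonlinear relations. Finitely many of them generate a differential field of finite transcendence degree, which is known exactly by theorems going back to Mahler and Nishioka. These theorems do not apply to the automorphic forms of real hyperbolic space $\HH^n$, $n\ge3$, which are eigenfunctions of the Laplacian.

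We determine all algebraic differential equations satisfied by such forms for an arbitrary non-uniform lattice, outside an explicit discrete set of eigenvalues. Linearly independent Maass forms turn out to satisfy no equations except the consequences of their eigenvalue equations. In particular, they are algebraically independent, and none of them is a superposition of analytic functions of $n-2$ variables. All tempered forms are covered. For non-constant square integrable forms in dimension three the only excluded eigenvalue is $3/4$, and we show that the theorem fails there.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\HH^n=\{(x,y):\,x\in\R^d,\ y>0\}$, where $d=n-1$ and $n\ge3$, be real hyperbolic space, with the Laplacian
$$L=y^2(\partial_y^2+\Delta_x)-(d-1)\,y\,\partial_y .$$
Let $G$ be its group of orientation preserving isometries. Let $\Gamma\subset G$ be a non-uniform lattice, conjugated so that $\infty$ is a cusp. By a {\em Maass form} \cite{Ma} we mean a smooth $\Gamma$-invariant function $f:\HH^n\to\C$ such that
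\begin{equation}\label{eigen}
Lf+\lambda f=0,\qquad \lambda=\frac{d^2}{4}-s^2,
\end{equation}
and $|f(x,y)|\le Cy^C$ for some $C$ and all $y\ge1$. Cusp forms, all other square integrable eigenfunctions, and Eisenstein series are examples.

For {\em holomorphic} automorphic functions the algebraic differential equations are well understood. In one variable such a function satisfies an equation of order three, and by the work of Mahler \cite{Mah} and Nishioka \cite{Ni} it satisfies none of lower order. Bertrand and Zudilin \cite{BZ} showed that the Siegel modular functions of genus $g$ generate a differential field of transcendence degree $2g^2+g$. The most general results of this kind are the Ax--Schanuel theorems with derivatives of Mok, Pila and Tsimerman \cite{MPT} and of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}.

All these results concern functions which solve a differential system of finite type, coming from a uniformization map. The solutions of \eqref{eigen}, on the other hand, depend on two arbitrary functions of $n-1$ variables. One is led to ask whether invariance under $\Gamma$ forces any further equation.

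\smallskip

\noindent{\bf Problem 1.} {\em Find all algebraic differential equations satisfied by a finite collection of Maass forms on $\Gamma\backslash\HH^n$. In particular, are linearly independent Maass forms algebraically independent?}

\smallskip

Maass forms are known through infinite series and numerical computation. The second problem asks whether a finite description is possible, in the spirit of Ostrowski's work \cite{Os} on Hilbert's thirteenth problem.

\smallskip

\noindent{\bf Problem 2.} {\em Can a Maass form be given by a finite formula, if necessary one involving arbitrary analytic functions of a small number of variables?}

\smallskip

We have not found these problems stated in print for $\HH^n$, and we know of no published answer for $n\ge3$. We solve both of them outside a discrete set of eigenvalues. Call the eigenvalue $\lambda$ in \eqref{eigen} {\em admissible} if
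\begin{equation}\label{adm}
s\notin \tfrac12+\Z\qquad\text{and}\qquad \pm s\notin \tfrac d2+\Z_{\ge0}.
\end{equation}
Equation \eqref{eigen} expresses every derivative of $f$ through the derivatives of order at most one in $y$. Our main result says that there are no other constraints.

\begin{theorem}\label{T1}
Let $n\ge3$, and let $\Gamma\subset G$ be a non-uniform lattice. Let $f_1,\dots,f_N$ be linearly independent Maass forms for $\Gamma$ with admissible eigenvalues, which may be equal or distinct. Then the functions
$$\partial_x^\alpha f_j,\qquad \partial_x^\alpha\partial_yf_j\qquad(\alpha\in\Z_{\ge0}^d,\ 1\le j\le N)$$
are algebraically independent over $\C(x,y)$.
\end{theorem}

\begin{remark}
Every eigenvalue $\lambda\ge d^2/4$ is admissible. For a non-constant square integrable form we have $|\mathrm{Re}\,s|<d/2$, so only the finitely many values $\lambda=d^2/4-(k+\frac12)^2>0$, $k\in\Z_{\ge0}$, are excluded. For $n=3$ this is the single value $3/4$, and for $n=4$ the single value $2$.
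\end{remark}

\begin{remark}
The lattice need not be arithmetic, and the forms need not be Hecke eigenforms. Passing to a subgroup of finite index, one may apply Theorem \ref{T1} to forms together with their translates by the commensurator of $\Gamma$.
\end{remark}

Theorem \ref{T1} gives the following answer to Problem 2.

\begin{theorem}\label{T2}
Let $f\ne0$ be a Maass form on $\HH^n$, $n\ge3$, with an admissible eigenvalue. Then $f$ lies in no differential field of finite transcendence degree over $\C$. Moreover, on no open set can $f$ be obtained from algebraic functions of $(x,y)$ by finitely many arithmetic operations and substitutions into analytic functions of at most $n-2$ variables.
\end{theorem}

The second condition in \eqref{adm} excludes, for example, the constants. The first condition is not an artifact of the proof either.

\begin{theorem}\label{T3}
There is a non-uniform lattice acting on $\HH^3$ which has five linearly independent square integrable Maass forms with eigenvalue $3/4$ satisfying
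$$f_0^2=f_1^2+f_2^2+f_3^2+f_4^2 .$$
\end{theorem}

Thus, for non-constant square integrable forms in dimension three, the set of eigenvalues for which the conclusion of Theorem \ref{T1} can fail is exactly $\{3/4\}$. The forms in Theorem \ref{T3} are theta series of the kind studied by Kubota \cite{Ku}, and the relation is the classical duplication formula.

\begin{remark}
Our proof needs a cusp and says nothing about compact quotients. We also do not decide whether the other eigenvalues with $s\in\frac12+\Z$ are true exceptions.
\end{remark}

The proof combines Siegel's theorem on the algebraic independence of Bessel functions with the density of expanding horospheres in $\Gamma\backslash G$. It is outlined in Section 2.3. Linear equations are treated in Section 3 and arbitrary ones in Section 4. Theorem \ref{T3} is proved in Appendix I, and Appendix II contains a lemma on spherical functions.

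\section{Preliminaries}

\subsection{Expansion at the cusp}
By Bieberbach's theorem, $\Gamma$ contains the translations $x\mapsto x+b$ for $b$ in a lattice $\Lambda\subset\R^d$ of full rank. Put
$$\Lambda^*=\{\xi\in\R^d:\ \xi\cdot\Lambda\subset2\pi\Z\},\qquad \mathcal R=\{|\xi|:\ 0\ne\xi\in\Lambda^*\}.$$
Every bounded interval contains only finitely many elements of $\mathcal R$. We use two rings of functions:
\begin{itemize}
\item $\mathcal A$ is spanned by $y^le^{i\xi\cdot x}$, where $l\in\Z$ and $\xi\in\Lambda^*$. It is an integral domain.
\item $\mathcal B$ is spanned by $y^\sigma(\log y)^l$, where $\sigma\in\C$ and $l\in\Z_{\ge0}$.
\end{itemize}

For $r>0$ let $w_{s,r}(y)=(2ry/\pi)^{1/2}K_s(ry)$, where $K_s$ is the modified Bessel function. This is the decaying solution of
\begin{equation}\label{bessel}
w''=\Bigl(r^2+\frac{s^2-1/4}{y^2}\Bigr)w .
\end{equation}
As $y\to\infty$, it is asymptotic to a formal solution
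$$\widehat w_{s,r}\in e^{-ry}\bigl(1+y^{-1}\C[[y^{-1}]]\bigr),$$
and this expansion may be differentiated. We have $K_{-s}=K_s$ and $K_{s\pm1}(t)=-K_s'(t)\pm(s/t)K_s(t)$. Together with \eqref{bessel}, these identities show that
\begin{equation}\label{contig}
w_{s',r},\ w_{s',r}'\ \in\ \C[y^{-1}]\,w_{s,r}+\C[y^{-1}]\,w_{s,r}'\qquad\text{if } s'\in\pm s+\Z .
\end{equation}

Separation of variables and the growth condition give the usual expansion of a Maass form:
\begin{equation}\label{fourier}
f(x,y)=c(y)+y^{(d-1)/2}\sum_{r\in\mathcal R}p_r(x)\,w_{s,r}(y),\qquad p_r(x)=\sum_{|\xi|=r}a(\xi)e^{i\xi\cdot x}.
\end{equation}
Here $c\in\mathcal B$. The Fourier coefficients of $f(\cdot,1)$ are bounded, so $a(\xi)=O(e^{|\xi|})$. Hence, for each $\rho\ge0$ there is $\varepsilon>0$ such that the part of \eqref{fourier} with $r>\rho$, and each of its derivatives, is
\begin{equation}\label{tail}
O\bigl(e^{-(\rho+\varepsilon)y}\bigr)\qquad\text{as } y\to\infty .
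\end{equation}

\subsection{Independence of Bessel functions}
The following theorem is due to Siegel \cite{Si}. Kolchin \cite{Ko} proved it by differential Galois theory.

\begin{fact}\label{siegel}
Let $\nu_1,\dots,\nu_p\in\C$ satisfy
\begin{equation}\label{nu}
\nu_a\notin\tfrac12+\Z,\qquad \nu_a\pm\nu_b\notin\Z\quad(a\ne b).
\end{equation}
Let $\kappa_1,\dots,\kappa_q$ be nonzero complex numbers with distinct squares. Then the $3pq$ functions $J_{\nu_a}(\kappa_by)$, $J_{\nu_a}'(\kappa_by)$, $Y_{\nu_a}(\kappa_by)$ are algebraically independent over $\C(y)$.
\end{fact}

We need it for the formal solutions.

\begin{lemma}\label{formal}
Assume \eqref{nu}, and let $r_1,\dots,r_q$ be distinct positive numbers. Then the $2pq$ formal expressions $\widehat w_{\nu_a,r_b}$, $\widehat w_{\nu_a,r_b}'$ are algebraically independent over $\C(y)$.
\end{lemma}

\begin{proof}
Apply Fact \ref{siegel} with $\kappa_b=ir_b$. It shows that the Picard--Vessiot extension of $\C(y)$ for the $pq$ equations \eqref{bessel} with $(s,r)=(\nu_a,r_b)$ has transcendence degree $3pq$.

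Adjoin to $\C((y^{-1}))$ the exponentials $e^{ty}$, where $t$ runs over a basis of the additive group generated by $r_1,\dots,r_q$. The resulting differential field has constants $\C$. For each equation it contains the solution $\widehat w$ and a second formal solution $\widehat w^+$ with leading term $e^{ry}$. These solutions therefore generate a Picard--Vessiot extension. Such an extension is unique up to isomorphism \cite[Chapter 1]{PS}, so it has transcendence degree $3pq$.

The Wronskian of $\widehat w$ and $\widehat w^+$ is constant. Hence the extension is generated as a field by the $3pq$ elements $\widehat w,\widehat w',\widehat w^+$, and these must be algebraically independent.
\end{proof}

\subsection{Outline of the method}
Suppose that a polynomial $P$ vanishes on the jet of $(f_1,\dots,f_N)$. We substitute \eqref{fourier} and sort the terms by their rate of decay as $y\to\infty$. Lemma \ref{formal} then allows us to replace the Bessel functions, all infinitely many of them, by independent variables. They enter \eqref{fourier} linearly, so $P$ vanishes on an affine subspace of the space of jets.

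If this subspace is proper, its equation is a {\em linear} differential equation for the $f_j$ with coefficients in $\mathcal A$. To exclude such an equation we let $y\to0$, where the horospheres become dense and the whole group $\Gamma$ comes into play.

\section{Linear equations with periodic coefficients}

In this section we prove the linear case of Theorem \ref{T1}, with periodic coefficients allowed. Only the second condition in \eqref{adm} is used.

\begin{proposition}\label{linear}
Let $f_1,\dots,f_N$ be as in Theorem \ref{T1}. Suppose that
\begin{equation}\label{lineq}
\sum_{j=1}^N\ \sum_{|\alpha|\le k}\ \sum_{e=0}^1 b_{j\alpha e}(x,y)\,\partial_x^\alpha\partial_y^ef_j=0,\qquad b_{j\alpha e}\in\mathcal A .
\end{equation}
Then all the coefficients $b_{j\alpha e}$ vanish.
\end{proposition}

Let $o=(0,1)\in\HH^n$, and let $K\subset G$ be its stabilizer. Write $n_x$ for the translation by $x$ and $a_y$ for the dilation by $y$, so that $n_xa_y\,o=(x,y)$. The first lemma is a standard consequence of mixing. We include the argument, which goes back to Margulis (cf.\ \cite{EM}).

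\begin{lemma}\label{dense}
For any $x_0\in\R^d$ and $h\in G$ there are sequences $x_l\to x_0$, $y_l\to0$ and $\gamma_l\in\Gamma$ such that $\gamma_ln_{x_l}a_{y_l}\to h$.
\end{lemma}

\begin{proof}
Let $B$ be a ball centered at $x_0$, and let $O$ be a neighborhood of $h$. Let $P^-\subset G$ be the stabilizer of the boundary point $0$. For $y\le1$, the map $u\mapsto a_y^{-1}ua_y$ fixes the rotations and dilations in $P^-$ and contracts its unipotent radical. Hence there are open neighborhoods $O'$ of $h$ in $G$ and $W$ of the identity in $P^-$ such that
$$O'\cdot(a_y^{-1}Wa_y)^{-1}\subset O\qquad\text{for all } y\le1 .$$
The set $\{n_xu:\ x\in B,\ u\in W\}$ is open in $G$. By the Howe--Moore theorem \cite{HM}, right multiplication by $a_y$ is mixing on $\Gamma\backslash G$. So for every small $y$ there are $\gamma\in\Gamma$, $x\in B$ and $u\in W$ with $\gamma n_xua_y\in O'$. Then
$$\gamma n_xa_y=\gamma n_xua_y\cdot(a_y^{-1}ua_y)^{-1}\in O .$$
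It remains to shrink $B$ and $O$.
\end{proof}

Let $\omega_\lambda$ be the spherical function, that is, the unique $K$-invariant solution of \eqref{eigen} on $\HH^n$ with $\omega_\lambda(o)=1$. The next lemma is a form of Helgason's irreducibility criterion for eigenspaces of the Laplacian. A direct proof is given in Appendix II.

\begin{lemma}\label{spherical}
Assume that $\pm s\notin\frac d2+\Z_{\ge0}$. Consider a functional
$$\delta(u)=\sum_{|\alpha|\le k}\sum_{e=0}^1c_{\alpha e}\,(\partial_x^\alpha\partial_y^eu)(o),\qquad c_{\alpha e}\in\C .$$
If $\delta(\omega_\lambda\circ h)=0$ for all $h\in G$, then all $c_{\alpha e}$ vanish.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{linear}]
Suppose that some coefficient is nonzero. We have
$$\partial_x^\alpha\partial_y^e(f_j\circ n_xa_y)(o)=y^{|\alpha|+e}\,(\partial_x^\alpha\partial_y^ef_j)(x,y),$$
where on the left the subscripts of $n_xa_y$ are held fixed. Put $\tilde b_{j\alpha e}=y^{t-|\alpha|-e}\,b_{j\alpha e}$. We choose the integer $t$ so that all $\tilde b_{j\alpha e}$ are polynomial in $y$ and do not all vanish identically at $y=0$. Then \eqref{lineq} becomes
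\begin{equation}\label{scaled}
\sum_{j,\alpha,e}\tilde b_{j\alpha e}(x,y)\ \partial_x^\alpha\partial_y^e(f_j\circ n_xa_y)(o)=0 .
\end{equation}
Fix $x_0$ such that the numbers $\tilde b_{j\alpha e}(x_0,0)$ are not all zero. For each $j$, let $\delta_j$ be the functional at $o$ with these coefficients.

Given $h\in G$, take the sequences from Lemma \ref{dense}. Since $f_j$ is $\Gamma$-invariant,
$$f_j\circ n_{x_l}a_{y_l}=f_j\circ\gamma_ln_{x_l}a_{y_l}\longrightarrow f_j\circ h$$
locally uniformly with all derivatives. Passing to the limit in \eqref{scaled}, we get
\begin{equation}\label{limit}
\sum_{j=1}^N\delta_j(f_j\circ h)=0\qquad\text{for all } h\in G .
\end{equation}

Now put $h=h'\kappa h''$ and integrate over $\kappa\in K$. Let $\lambda_j$ be the eigenvalue of $f_j$. The average of $f_j\circ h'\kappa$ is a $K$-invariant eigenfunction, so it equals $f_j(h'o)\,\omega_{\lambda_j}$. Thus \eqref{limit} gives
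$$\sum_{j=1}^Nf_j(h'o)\ \delta_j(\omega_{\lambda_j}\circ h'')=0\qquad\text{for all } h',h''\in G .$$
The functions $f_j$ are linearly independent, so $\delta_j(\omega_{\lambda_j}\circ h'')=0$ for all $j$ and $h''$. By Lemma \ref{spherical}, all coefficients of all $\delta_j$ vanish. This contradicts the choice of $x_0$.
\end{proof}

\section{The nonlinear case}

In this section we prove Theorems \ref{T1} and \ref{T2}. Let $s_j$ be the parameter of $f_j$ in \eqref{eigen}. Call $s$ and $s'$ equivalent if $s'\in\pm s+\Z$, and choose representatives $\nu_1,\dots,\nu_p$ for the classes of $s_1,\dots,s_N$. By the first condition in \eqref{adm}, they satisfy \eqref{nu}. We abbreviate $w_{a,r}=w_{\nu_a,r}$.

Fix $k$, and let $\Phi(x,y)\in\C^m$ be the column with the entries
$$\partial_x^\alpha\partial_y^ef_j(x,y),\qquad |\alpha|\le k,\quad e\in\{0,1\},\quad 1\le j\le N .$$
By \eqref{fourier} and \eqref{contig},
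\begin{equation}\label{jet}
\Phi=\Phi_0(y)+y^{(d-1)/2}\sum_{r\in\mathcal R}\sum_{a=1}^p\bigl(U_{a,r}\,w_{a,r}+V_{a,r}\,w_{a,r}'\bigr),
\end{equation}
where $\Phi_0\in\mathcal B^m$ and $U_{a,r},V_{a,r}\in\mathcal A^m$. Let
$$E(x,y)\subset\C^m$$
be the linear span of all the vectors $U_{a,r}(x,y)$ and $V_{a,r}(x,y)$.

Introduce indeterminates $T_{a,r},T_{a,r}'$, both of weight $r$. If $Q$ is a polynomial in them with coefficients in $\mathcal B$, we write $Q[w]$ for the function of $y$ obtained by substituting $w_{a,r},w_{a,r}'$.

\begin{lemma}\label{nocancel}
Let $Q\neq0$ be such a polynomial, homogeneous of weight $\rho$. Then there is $M$ for which $e^{\rho y}Q[w]$ is not $O(y^{-M})$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Write $Q$ as a finite sum
$$Q=\sum_{\sigma,l}y^\sigma(\log y)^l\,Q_{\sigma,l},$$
where $\sigma$ runs over distinct classes modulo $\Z$. Each $Q_{\sigma,l}$ which occurs is nonzero, is homogeneous of weight $\rho$, and has coefficients in $\C[y,y^{-1}]$.

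By homogeneity, $e^{\rho y}Q_{\sigma,l}[w]$ has an asymptotic expansion in $\C((y^{-1}))$, namely $e^{\rho y}Q_{\sigma,l}[\widehat w]$. This series is nonzero by Lemma \ref{formal}. Therefore
$$e^{\rho y}Q_{\sigma,l}[w]=c_{\sigma,l}\,y^{t_{\sigma,l}}\bigl(1+O(y^{-1})\bigr),\qquad c_{\sigma,l}\ne0,\quad t_{\sigma,l}\in\Z .$$
Let $\beta$ be the largest of the numbers $\mathrm{Re}\,\sigma+t_{\sigma,l}$, and let $l_0$ be the largest $l$ among the terms attaining it. Then
$$e^{\rho y}Q[w]=y^\beta(\log y)^{l_0}\Bigl(\sum_\sigma c_{\sigma,l_0}\,y^{i\,\mathrm{Im}\,\sigma}+o(1)\Bigr),$$
where the sum is over the terms attaining both maxima. The real parts of these $\sigma$ differ by integers, so their imaginary parts are distinct. The sum is thus a nonzero trigonometric polynomial in $\log y$, and it does not tend to zero.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{affine}
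Let $P$ be a polynomial on $\C\times\C^m$ such that $P(y,\Phi(x,y))\equiv0$. Then, for all $(x,y)\in\HH^n$,
$$P\bigl(y,\Phi_0(y)+v\bigr)=0\qquad\text{for every } v\in E(x,y).$$
\end{proposition}

\begin{proof}
Fix $x$ and consider the formal series
\begin{equation}\label{series}
P\Bigl(y,\ \Phi_0(y)+y^{(d-1)/2}\sum_{r,a}\bigl(U_{a,r}(x,y)\,T_{a,r}+V_{a,r}(x,y)\,T_{a,r}'\bigr)\Bigr)=\sum_\rho Q_\rho ,
\end{equation}
where $Q_\rho$ is the part of weight $\rho$. Every weight $\rho$ is a sum of at most $\deg P$ elements of $\mathcal R$, so only finitely many weights lie below a given bound. Moreover, $Q_\rho$ involves only the indeterminates with $r\le\rho$. Hence it is a polynomial with coefficients in $\mathcal B$.

We claim that all $Q_\rho$ vanish. If not, let $\rho$ be the least weight with $Q_\rho\ne0$. Let $\Phi^{\le\rho}$ be the part of \eqref{jet} consisting of $\Phi_0$ and the terms with $r\le\rho$. It grows at most polynomially as $y\to\infty$. So \eqref{tail} gives, for some $\varepsilon>0$,
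$$0=P(y,\Phi)=P(y,\Phi^{\le\rho})+O\bigl(e^{-(\rho+\varepsilon)y}\bigr).$$
The function $P(y,\Phi^{\le\rho})$ is the sum of $Q_\rho[w]$ and finitely many terms of weights $\rho'>\rho$. Each of the latter is $O(y^Ce^{-\rho'y})$ for some $C$. It follows that $e^{\rho y}Q_\rho[w]$ decays exponentially, contrary to Lemma \ref{nocancel}. This proves the claim.

Now set all but finitely many indeterminates in \eqref{series} equal to zero. The left hand side becomes a polynomial, all of whose homogeneous parts vanish. We may then fix $y$ and give the remaining indeterminates arbitrary complex values. Every $v\in E(x,y)$ arises in this way.
\end{proof}

\begin{proposition}\label{span}
We have $E(x,y)=\C^m$ on a nonempty open subset of $\HH^n$.
\end{proposition}

\begin{proof}
Otherwise every $m\times m$ determinant formed from the columns $U_{a,r},V_{a,r}$ vanishes identically. These columns then span a proper subspace over the field of fractions of $\mathcal A$. Clearing denominators, we find a nonzero row $b\in\mathcal A^m$ such that
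$$b\,U_{a,r}=b\,V_{a,r}=0\qquad\text{for all } a,r .$$
By \eqref{jet}, $b\,\Phi=b\,\Phi_0$.

As a function of $x$, the right hand side $b\,\Phi_0$ involves only the finitely many frequencies $\xi$ that occur in $b$. It is therefore annihilated by the operator
$$S=\prod_\xi\bigl(\partial_{x_1}-i\xi_1\bigr),$$
the product being taken over these frequencies. Hence $S(b\,\Phi)=0$.

Since $S$ contains no derivatives in $y$, this is an equation of the form \eqref{lineq}, with a larger $k$. Its coefficients are not all zero. Indeed, for each pair $(j,e)$, the operator in $x$ acting on $\partial_y^ef_j$ has been composed with $S$, and this multiplies its principal symbol by a nonzero polynomial. We have reached a contradiction with Proposition \ref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that, for some $k$, the entries of $\Phi$ satisfy a polynomial relation over $\C(x,y)$. After clearing denominators it reads
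$$\sum_\beta x^\beta P_\beta\bigl(y,\Phi(x,y)\bigr)=0,$$
with polynomials $P_\beta$. By analyticity it holds on all of $\HH^n$. Since $\Phi$ is $\Lambda$-periodic in $x$, for each fixed $(x,y)$ the polynomial
$$b\longmapsto\sum_\beta(x+b)^\beta P_\beta\bigl(y,\Phi(x,y)\bigr)$$
vanishes on $\Lambda$, and hence identically. So $P_\beta(y,\Phi(x,y))\equiv0$ for every $\beta$.

By Propositions \ref{affine} and \ref{span}, the polynomial $P_\beta(y,\cdot)$ vanishes on all of $\C^m$ for every $y$ in an interval. Thus all $P_\beta$ are zero, and the relation is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The first assertion is immediate from Theorem \ref{T1}. For the second we use the counting argument of Hilbert and Ostrowski \cite{Os}.

Suppose that $f$ is given on an open set by a formula of the stated kind. Let $g_1(u_1),\dots,g_M(u_M)$ be the substitutions occurring in it. Here $g_l$ is an analytic function of at most $n-2$ variables, and $u_l$ is a tuple of previously constructed functions. By the chain rule and induction on the length of the formula, every derivative of $f$ of order at most $k$ is algebraic over the field generated by $x,y$ and the functions
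$$(\partial^\beta g_l)(u_l),\qquad |\beta|\le k,\quad 1\le l\le M .$$
This field has transcendence degree at most $M\binom{k+n-2}{n-2}$ over $\C(x,y)$. By Theorem \ref{T1}, the $\binom{k+n-1}{n-1}$ functions $\partial_x^\alpha f$ with $|\alpha|\le k$ are algebraically independent over $\C(x,y)$. For large $k$ this is impossible.
\end{proof}

The first condition in \eqref{adm} was used only through Fact \ref{siegel}. When $s=\frac12$ we have $w_{s,r}=e^{-ry}$, and products of terms with different $r$ can cancel. Appendix I shows that they do.

\section{Appendix I}

In this section we prove Theorem \ref{T3}. Let $n=3$. We embed $\HH^3$ into the Siegel upper half-space of genus two by
$$\tau(x,y)=\begin{pmatrix}x_1+iy&x_2\\ x_2&-x_1+iy\end{pmatrix}.$$
For $v\in\R^2$ we have
$$v^{T}\tau v=q(v)\cdot x+i|v|^2y,\qquad q(v)=(v_1^2-v_2^2,\ 2v_1v_2),\qquad |q(v)|=|v|^2 .$$
Consider the five theta constants
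$$\theta(\tau)=\sum_{v\in\Z^2}e^{\pi i\,v^T\tau v},\qquad \Theta_a(\tau)=\sum_{v\in\Z^2+a}e^{2\pi i\,v^T\tau v},\quad a\in\{0,\tfrac12\}^2 .$$
Let $f_0=y^{1/2}\theta(\tau(x,y))$, and let $f_1,\dots,f_4$ be the functions $y^{1/2}\Theta_a(\tau(x,y))$. Every term of these series has the form $y^{1/2}e^{i\xi\cdot x-|\xi|y}$. Hence the $f_j$ satisfy \eqref{eigen} with $s=\frac12$ and $\lambda=\frac34$.

\smallskip

\noindent{\em The relation.} In the double sum for $\theta^2$, replace the pair $(v,v')$ by $\bigl(\frac{v+v'}2,\frac{v-v'}2\bigr)$. This maps $\Z^2\times\Z^2$ bijectively onto the union of the four sets $(\Z^2+a)\times(\Z^2+a)$. It gives $\theta^2=\sum_a\Theta_a^2$, which is the required relation.

\smallskip

\noindent{\em Linear independence.} The frequencies of $\Theta_a$ are the vectors $2\pi q(v)$ with $v\in\Z^2+a$, and they occur with positive coefficients. Since $q(v)$ determines $v$ up to sign, these four sets of frequencies are disjoint. The frequency $(\pi,0)$ occurs in $\theta$. It occurs in no $\Theta_a$, as that would require $v=(\pm2^{-1/2},0)$.

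\smallskip

\noindent{\em The lattice.} Let $\Sigma\subset\mathrm{Sp}_4(\Z)$ be generated by
$$\tau\mapsto\tau+\begin{pmatrix}b_1&b_2\\ b_2&-b_1\end{pmatrix}\quad(b\in\Z^2)\qquad\text{and}\qquad\tau\mapsto-\tau^{-1}.$$
These maps preserve the image of $\HH^3$ and act on it by the isometries
$$(x,y)\mapsto(x+b,y),\qquad (x,y)\mapsto\frac{(-x,y)}{|x|^2+y^2}.$$
By Siegel's reduction theory, $\mathrm{Sp}_4(\Z)$ acts properly discontinuously, and on each orbit $\det\mathrm{Im}\,\tau$ takes only finitely many values above any positive bound. So $\Sigma$ acts discretely on $\HH^3$, and every $\Sigma$-orbit contains a point with maximal $y$. Consequently every orbit meets
$$F=\bigl\{|x_1|\le\tfrac12,\ |x_2|\le\tfrac12,\ |x|^2+y^2\ge1\bigr\}.$$
This region has finite volume. Since $\Sigma$ contains translations, it acts as a non-uniform lattice.

\smallskip

\noindent{\em Invariance.} By the theta transformation formula \cite{Ig}, $\theta^8$ and the $\Theta_a^8$ are holomorphic modular forms of weight $4$ for a subgroup of finite index in $\mathrm{Sp}_4(\Z)$. Let $j(\gamma,\tau)=\det(C\tau+D)$ be the factor of automorphy.

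On the image of $\HH^3$, this factor equals $1$ or $\det\tau=-(|x|^2+y^2)$ for the generators of $\Sigma$. By the cocycle identity it is real for all $\gamma\in\Sigma$. Let $y'$ be the height of $\gamma(x,y)$. The identity $\det\mathrm{Im}\,\gamma\tau=|j|^{-2}\det\mathrm{Im}\,\tau$ then gives $j^4=(y/y')^4$.

Thus each $f_j^8$ is invariant under a subgroup of finite index in $\Sigma$. As $f_j$ is real-analytic, this subgroup multiplies it by a character of order dividing $8$. Hence all five functions are invariant under a smaller subgroup of finite index, which we may take to preserve orientation. This is the lattice $\Gamma$.

Finally, a holomorphic modular form and all its transforms under $\mathrm{Sp}_4(\Z)$ are bounded where $\mathrm{Im}\,\tau\ge cI$, for any $c>0$. On $F$ we have $y^2\ge\frac12$. So $f_j\circ\gamma=O(y^{1/2})$ on $F$ for each $\gamma\in\Sigma$. The volume element is $y^{-3}\,dx\,dy$, and finitely many translates of $F$ cover $\Gamma\backslash\HH^3$. Hence the $f_j$ are square integrable Maass forms, and Theorem \ref{T3} is proved. \qed

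\section{Appendix II}

In this section we prove Lemma \ref{spherical}. We use the ball model, with $o$ at the origin. For $|z|<1$ and $b$ in the unit sphere $S^d\subset\R^n$, put
$$\Pi(z,b)=\frac{1-|z|^2}{1-2z\cdot b+|z|^2},\qquad \mathcal P_\sigma Y(z)=\int_{S^d}\Pi(z,b)^\sigma\,Y(b)\,db ,$$
where $db$ is the normalized measure. Set $\sigma=\frac d2+s$. Both $\mathcal P_\sigma Y$ and $\mathcal P_{d-\sigma}Y$ satisfy \eqref{eigen}. The hypothesis of the lemma says that neither $\sigma$ nor $d-\sigma$ is a non-positive integer.

Let $Y$ be a homogeneous harmonic polynomial of degree $l$. On $S^d$ it is orthogonal to all polynomials of lower degree, and $\int(z\cdot b)^lY(b)\,db$ is a positive multiple of $Y(z)$. The binomial expansion of $\Pi^\sigma$ therefore gives
\begin{equation}\label{lead}
\mathcal P_\sigma Y(z)=c_l\,\sigma(\sigma+1)\cdots(\sigma+l-1)\,Y(z)+O(|z|^{l+1}),\qquad c_l>0 .
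\end{equation}
The coefficient of $Y(z)$ is nonzero. The same holds with $d-\sigma$ in place of $\sigma$.

We use the classical formula \cite[Chapter IV, \S4]{He}
$$\omega_\lambda(h^{-1}z)=\int_{S^d}\Pi(z,b)^\sigma\,\Pi(ho,b)^{d-\sigma}\,db .$$
The function $\psi(b)=\delta\bigl(\Pi(\cdot,b)^\sigma\bigr)$ is a polynomial in $b$. Applying $\delta$ to the formula in the variable $z$, and using the assumption on $\delta$, we get $\mathcal P_{d-\sigma}\psi=0$. If $\psi$ were nonzero on $S^d$, its spherical harmonic component of lowest degree would contradict \eqref{lead} for $d-\sigma$. Hence $\psi=0$ on $S^d$, and so
\begin{equation}\label{kill}
\delta(\mathcal P_\sigma Y)=\int_{S^d}\psi\,Y\,db=0\qquad\text{for every polynomial } Y .
\end{equation}

Let $u$ be any analytic solution of \eqref{eigen} near $o$. In the ball model,
$$L=\tfrac14(1-|z|^2)^2\Delta_z+\sum_iO(|z|)\,\partial_{z_i},$$
so the lowest nonzero term in the Taylor series of $u$ is a harmonic polynomial. By \eqref{lead}, we can subtract from $u$ a function $\mathcal P_\sigma Y$ with the same lowest term. Repeating this step, we find a polynomial $Y$ such that $u-\mathcal P_\sigma Y$ vanishes at $o$ to an order higher than the order of $\delta$. Then \eqref{kill} gives $\delta(u)=0$.

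By the Cauchy--Kovalevskaya theorem, there is such a solution $u$ for which $u(x,1)$ and $\partial_yu(x,1)$ are arbitrarily prescribed polynomials. Therefore all the coefficients $c_{\alpha e}$ vanish. \qed

\end{document}
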